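\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\code}[1]{\langle #1\rangle}

\begin{document}

\title{Zero Tests and Highly Undecidable Problems\\ for Infinite Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
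\maketitle

\begin{abstract}
Finkel proved that universality, cofiniteness, regularity, complementability,
inclusion, equivalence, determinizability and unambiguity are $\Pi^1_2$-complete
for $\om$-languages of real time B\"uchi $1$-counter automata. We show that all
eight problems remain $\Pi^1_2$-complete when a run may test the counter for zero
only once, and that this last test cannot be removed. Without zero tests, that is,
for Petri nets, the first four problems are $\Si^0_1$-complete for every number of
counters. Inclusion and equivalence are $\Si^0_2$-complete for one counter and
$\Pi^1_2$-complete from two counters on; the latter was known from four counters
on. Determinizability and unambiguity are $\Pi^1_2$-complete from three counters on.
\end{abstract}

\section{Introduction}

Decision problems can become much harder when a machine reads infinite words
instead of finite ones. Castro and Cucker \cite{CC} located many problems about
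$\om$-languages of Turing machines at the second level of the analytical
hierarchy. Finkel \cite{Fin} discovered that a real time B\"uchi automaton with
one counter already reaches this level: the eight problems listed in the abstract
are $\Pi^1_2$-complete for these automata. His simulation tests the counter for
zero infinitely often, and one may ask how many of these tests are needed.

Counters which cannot be tested for zero are called (partially) blind. Automata
with blind counters are also known as Petri nets or as B\"uchi VASS. Much of the
high complexity is known to survive in this model. Skrzypczak \cite{Skr} found a
non Borel $\om$-language accepted with one blind counter. Finkel and Skrzypczak
\cite{FS} showed that four blind counters give the full topological complexity of
Turing machines, and make inclusion and equivalence $\Pi^1_2$-complete. With one
blind counter, universality is undecidable by a theorem of B\"ohm, G\"oller, Halfon
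and Hofman \cite{BGHH}. So are regularity, complementability, determinizability
and unambiguity \cite{FS}, and inclusion is undecidable already on finite words
\cite{HMT}. To our knowledge, the exact degree of none of the eight problems was
known for fewer than four blind counters. For Petri nets in general we know of no
earlier upper bound on universality better than $\Pi^1_2$.

We prove the results in the following table. An entry consisting of a class
means that the problems are complete for that class.

\begin{center}\small
\begin{tabular}{l|c|c|c|c}
 & one counter, & \multicolumn{3}{c}{$k$ blind counters}\\
 & one zero test & $k=1$ & $k=2$ & $k\geq 3$\\ \hline
universality, cofiniteness & $\Pi^1_2$ & $\Si^0_1$ & $\Si^0_1$ & $\Si^0_1$\\
regularity, complementability & $\Pi^1_2$ & $\Si^0_1$ & $\Si^0_1$ & $\Si^0_1$\\
inclusion, equivalence & $\Pi^1_2$ & $\Si^0_2$ & $\Pi^1_2$ & $\Pi^1_2$\\
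determinizability, unambiguity & $\Pi^1_2$ & $(*)$ & $(**)$ & $\Pi^1_2$
\end{tabular}
\end{center}

\noindent The last column also holds when the number of counters is not fixed.
Two entries are not settled: both are $\Si^0_1$-hard, $(*)$ is in $\Si^0_2$, and
$(**)$ is in $\Pi^1_2$.

The first column strengthens Finkel's theorem, and the other columns show that
the strengthening is optimal. Indeed, once the single zero test is removed,
universality becomes recursively enumerable, however many counters are added.
This holds although the set of rejected words may be a complete co-analytic set.
The reason is a compactness theorem (Theorem \ref{compact}), which reduces
universality to a property of pairs of finite words.

Section 2 fixes the definitions and the classical tools. Automata with a single
zero test are treated in Section 3. Section 4 contains the compactness theorem
and the four $\Si^0_1$-complete problems. The problems which depend on the number
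of blind counters are studied in Section 5, and Section 6 lists what remains open.

\section{Hierarchies, counter automata and counter programs}

\subsection{Hierarchies}

We refer to \cite{Rog} for the arithmetical and analytical hierarchies of sets of
integers, and to \cite{Kec,Sta} for hierarchies of $\om$-languages. As in
\cite{Fin}, $\Si_n$, $\Pi_n$, $\Delta^1_1$ and $\Si^1_1$ are the effective classes
of $\om$-languages, and ${\bf\Si}^0_\alpha$, ${\bf\Pi}^0_\alpha$ are the Borel
classes. The empty word is $\lambda$, the prefix of length $n$ of $x$ is $x[n]$,
the complement of $L$ is $L^-$, and $2^\om=\{0,1\}^\om$. Completeness refers to
$1$-reductions. Our reductions output automata, so they can be made injective by
adding unreachable states.

Fix a $\Pi^1_2$-complete set $J\subseteq\N$. The following device comes from
\cite{Fin}.

\begin{Lem}\label{Lz}
There is a uniformly $\Si^1_1$ sequence of sets $L_z\subseteq 2^\om$ such that
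$L_z=2^\om$ if $z\in J$, and $L_z$ is not Borel if $z\notin J$.
\end{Lem}

\begin{proof}
Write $J=\{z\mid \forall y\in 2^\om\ (z,y)\in H\}$ with $H\in\Si^1_1$, and fix a
non Borel $\Si^1_1$-set $L\subseteq 2^\om$. Let $L_z$ consist of the interleavings
of those $x$ and $y$ for which $x\in L$ or $(z,y)\in H$. If $z\in J$ then
$L_z=2^\om$. If $(z,y)\notin H$ then the section of $L_z$ at $y$ is $L$.
\end{proof}

\subsection{Counter automata}

\begin{Deff}
A (real time B\"uchi) \emph{$k$-counter automaton} is a tuple
$\cA=(K,\Si,\Delta,q_0,F)$, where $K$ is a finite set of states, $\Si$ is a finite
alphabet, $q_0\in K$, $F\subseteq K$, and $\Delta$ is a finite set of transitions.
A transition goes from a state to a state, reads one letter, and adds $-1$, $0$ or
$1$ to each counter. It may require some counters to be positive, and does so for
those it decrements. It may also require some counters to be zero, and is then
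called a \emph{zero test}. Configurations are elements of $K\times\N^k$. A run
starts in $(q_0,0,\dots,0)$, and is accepting if it enters $F$ infinitely often.
The set of $\om$-words having an accepting run is $L(\cA)$.
\end{Deff}

An automaton is \emph{deterministic} if at most one transition applies to each
configuration and letter. It is \emph{unambiguous} if no word has two accepting
runs. We write $\top$ for an accepting sink, a state whose only transitions are
loops on all letters which neither test nor change the counters. We consider the
following classes.
\begin{itemize}
\item $\BB_k$ is the class of \emph{blind} $k$-counter automata, those without
zero tests, and $\BB=\bigcup_k\BB_k$.
\item $\ZZ$ is the class of $1$-counter automata in which every zero test enters
$\top$. A run of such an automaton contains at most one zero test.
\end{itemize}

Let $\mathbf K$ be one of these classes. Given $\cA\in\mathbf K$, the
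\emph{universality}, \emph{cofiniteness} and \emph{regularity} problems ask
whether $L(\cA)$ is $\Si^\om$, is cofinite, or is regular.
\emph{Complementability} asks whether $L(\cA)^-$ is accepted by an automaton of
$\mathbf K$. \emph{Determinizability} and \emph{unambiguity} ask whether $L(\cA)$
is accepted by a deterministic, respectively unambiguous, automaton of $\mathbf K$.
\emph{Inclusion} and \emph{equivalence} compare the languages of two automata of
$\mathbf K$. All our lower bounds hold over fixed alphabets.

We shall use three known facts.
\begin{enumerate}
\item[(F1)] Each of these classes contains the B\"uchi automata and is effectively
closed under finite union. The intersection of languages of $\BB_k$ and $\BB_l$ is
effectively a language of $\BB_{k+l}$.
\item[(F2)] Emptiness of $L(\cB)$ is decidable for $\cB\in\BB$ \cite{Esp,Hab}.
\item[(F3)] For each class, the eight problems are in $\Pi^1_2$. So are the
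problems of deciding whether $L(\cA)$ is in $\Si_n$, in $\Pi_n$, or in
$\Delta^1_1$. The formulas given in \cite[Section 3]{Fin} apply unchanged, since
they only use that ``$r$ is an accepting run on $w$'' is arithmetical.
\end{enumerate}

\begin{Lem}\label{nonborel}
Suppose that $L(\cA)$ is not Borel. Then it is neither cofinite nor regular, its
complement is accepted by no counter automaton, and it is accepted by no
unambiguous, hence by no deterministic, counter automaton.
\end{Lem}

\begin{proof}
Cofinite and regular $\om$-languages are Borel. Languages of counter automata are
analytic, and an analytic set with analytic complement is Borel by Suslin's
theorem. The language of an unambiguous automaton is an injective projection of
the Borel set of pairs (word, accepting run), so it is Borel by the Lusin--Suslin
theorem \cite[14.11, 15.1]{Kec}.
\end{proof}

\subsection{Counter programs}

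Our automata will read traces of counter machines. Consider an alphabet containing
\emph{instructions} $\inc_j,\dec_j,\zero_j$ for finitely many indices $j$, and
possibly other letters. For a finite word $u$, let $\nu_j(u)$ be the number of
letters $\inc_j$ in $u$ minus the number of letters $\dec_j$. Let $\bar\nu_j(u)$
be the value obtained by performing these increments and decrements in order,
starting from $0$, with the convention that decrementing $0$ leaves $0$. Such a
decrement is called \emph{faulty}. A word has no faulty decrement iff all the
$\nu_j$ are nonnegative on all its prefixes, and then $\bar\nu_j=\nu_j$ on them.

A finite or infinite word is \emph{admissible} if $\bar\nu_j(u)=0$ for every $j$
and every prefix $u$ ending with $\zero_j$. It is \emph{legal} if it is admissible
and has no faulty decrement.

We view a deterministic counter machine, with one-way input and one-way output,
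as a finite graph. Each edge is labelled by an instruction, by an input letter or
by an output letter. The test ``if counter $j$ is empty then \dots\ else decrement
it'' gives two edges, labelled $\zero_j$ and $\dec_j$. The labels of the paths from
the initial vertex form a regular set, and the legal ones are exactly the traces
of computations. By Minsky's theorem \cite{Min}, two counters suffice to simulate
effectively any Turing machine with one-way input and output.

Let $Z$ be the set of non admissible $\om$-words. When there are two indices $j$,
let $D$ be the closed set of $\om$-words without faulty decrement. Detecting false
zero tests as in the next lemma is a classical idea, see Jan\v{c}ar \cite{Jan}.

\begin{Lem}\label{errors}
The set $Z$ is accepted by an automaton of $\BB_1$, the set $D$ by a deterministic
automaton of $\BB_2$, and the set $D^-$ by an automaton of $\ZZ$.
\end{Lem}

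\begin{proof}
The automaton for $Z$ guesses $j$ and a position, from which on it executes the
letters $\inc_j$ and $\dec_j$. On a letter $\zero_j$ it may enter $\top$ if its
counter is positive. Its counter never exceeds $\bar\nu_j$. It equals
$\bar\nu_j(u)$ at the end of $u$ if the guessed position is the end of the longest
prefix of $u$ on which $\bar\nu_j$ vanishes. Hence it accepts $Z$.

The automaton for $D$ keeps $\nu_1$ and $\nu_2$ in its counters. The automaton for
$D^-$ guesses $j$, keeps $\nu_j$ in its counter, and enters $\top$ when it reads
$\dec_j$ with an empty counter.
\end{proof}

\section{Infinite computations with a single zero test}

We first need an effective form of Skrzypczak's theorem \cite{Skr}. The idea of
following a descending chain of a linear order with one blind counter is his. We
give a short version with three states.

Let $\Gamma=\{\#,\dn,\up\}$. The automaton $\cS\in\BB_1$ has states \emph{wait}
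(initial), \emph{climb} and \emph{descend} (accepting). On $\#$, from any state, it
either enters \emph{wait}, or enters \emph{climb} and adds $1$, or enters
\emph{descend} and subtracts $1$. The other letters do not change the state. In
\emph{climb} it subtracts $1$ on $\dn$ and adds $1$ on $\up$. In the other two
states these letters have no effect. Thus on a factor $\#\dn^{r+1}\up^{r+1}$ the
automaton can change its counter value $c$ in three ways:
\[
\text{wait: } c\mapsto c,\qquad
\text{climb: } c\mapsto c+1 \text{ if } c\geq r,\qquad
\text{descend: } c\mapsto c-1 \text{ if } c\geq 1 .
\]
Over a larger alphabet, $\cS$ ignores the letters outside $\Gamma$.

\begin{Lem}\label{chain}
From an index of a $\Si^1_1$-set $L\subseteq 2^\om$ one can compute an index of a
recursive function $r:\{0,1\}^+\to\N$ with the following property. Put
$\gamma(s)=\#\dn^{r(s)+1}\up^{r(s)+1}$ and
$g(x)=\gamma(x[1])\gamma(x[2])\cdots$. Then $x\in L$ iff $g(x)\in L(\cS)$.
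In particular $L(\cS)$ is not Borel.
\end{Lem}

\begin{proof}
By the normal form for $\Si^1_1$-sets, $x\in L$ iff a nonempty tree $T_x$ on $\N$
has an infinite branch, where ``$\tau\in T_x$'' is decidable from $\tau$ and
$x[|\tau|]$. Enumerate the finite sequences of integers as
$\tau_0=\lambda,\tau_1,\dots$, with $|\tau_n|\leq n$. Order the integers $n$ such
that $\tau_n\in T_x$ by the Kleene--Brouwer ordering of the $\tau_n$, and put the
other integers below them in their natural order. We get a linear order $<_x$ on
$\N$ with greatest element $0$. Its restriction to $\{0,\dots,n\}$ is computable
from $x[n]$, and $x\in L$ iff it is not a well-order. Let $r(x[n])$ be the number
of $m<n$ such that $m<_x n$.

Consider a run on $g(x)$, and let $c_n\leq n$ be its counter value after $n$
factors. Let $e_n$ be the element of $\{0,\dots,n\}$ which has exactly $c_n$
elements of this set below it. We have $n+1<_x e_n$ iff $r(x[n+1])\leq c_n$. So the
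number of elements of $\{0,\dots,n+1\}$ below $e_n$ is $c_n+1$ if climbing is
possible, and $c_n$ otherwise. It follows that $e_{n+1}\leq_x e_n$, with strict
inequality when the run descends. Hence an accepting run yields an infinite
descending sequence, and $x\in L$. It also follows that a run can always achieve
$e_{n+1}=e_n$, by climbing if possible and waiting otherwise.

Conversely let $x\in L$, and let $I$ be the set of first terms of infinite
descending sequences. This set is upward closed, contains $0=e_0$, and has no
least element. Consider the run which descends whenever this is possible and gives
$e_{n+1}\in I$, and otherwise keeps $e_{n+1}=e_n$. Suppose it descends only
finitely often. Then $e_n$ is eventually a constant $e\in I$. For large $n$, the
two elements just below $e$ in $\{0,\dots,n+1\}$ belong to $I$, and descending
leads to one of them. This is a contradiction, so the run is accepting.

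The last assertion holds because $g$ is continuous and $L$ may be non Borel.
\end{proof}

Let $\Omega$ consist of $0$, $1$, the letters of $\Gamma$, and the instructions
for two counters.

\begin{Pro}\label{Vz}
From $z$ one can compute an automaton $\cV_z\in\BB_1$ over $\Omega$ such that
$D\subseteq L(\cV_z)$ if $z\in J$, and $D\cap L(\cV_z)$ is not Borel if
$z\notin J$.
\end{Pro}

\begin{proof}
Apply Lemma \ref{chain} to $L_z$, and construct a $2$-counter machine which writes
$g(x)$ on input $x$. Let $t(x)\in\Omega^\om$ be its trace on $x$. The map $t$ is
continuous. Let $R$ be the regular set of labels of infinite paths of the machine,
so that $t(2^\om)$ is the set of legal words of $R$. By Lemma \ref{errors} and (F1)
we can construct $\cV_z\in\BB_1$ with
\[ L(\cV_z)=R^-\cup Z\cup L(\cS). \]
The word $t(x)$ lies in $D$ and outside $R^-\cup Z$, and its projection on $\Gamma$
is $g(x)$. Therefore $t^{-1}(D\cap L(\cV_z))=L_z$.

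\noindent{\bf First case.} $z\in J$. A word of $D$ outside $R^-\cup Z$ is a legal
word of $R$, hence of the form $t(x)$. It is accepted because $L_z=2^\om$.

\noindent{\bf Second case.} $z\notin J$. Then $L_z$ is not Borel, so neither is
$D\cap L(\cV_z)$.
\end{proof}

\begin{The}\label{onetest}
For the class $\ZZ$, the universality, cofiniteness, regularity,
complementability, inclusion, equivalence, determinizability and unambiguity
problems are $\Pi^1_2$-complete. So are the problems of deciding whether $L(\cA)$
is in $\Si_n$, in $\Pi_n$ $(n\geq1)$, or in $\Delta^1_1$. Deciding whether $L(\cA)$
is Borel, or is in a given Borel class, is $\Pi^1_2$-hard.
\end{The}

\begin{proof}
The upper bounds are (F3). By Lemma \ref{errors} we can compute $\cA_z\in\ZZ$
accepting $D^-\cup L(\cV_z)$. If $z\in J$ then $L(\cA_z)=\Omega^\om$, and this
language has all the properties in question. If $z\notin J$ then its intersection
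with the closed set $D$ is not Borel. So $L(\cA_z)$ is not Borel, and by Lemma
\ref{nonborel} it has none of them. For inclusion and equivalence, compare
$\Omega^\om$ with $L(\cA_z)$.
\end{proof}

\section{Infinite computations without zero tests}

\subsection{A compactness theorem}

Fix $\cB=(K,\Si,\Delta,q_0,F)\in\BB_k$ and let $C=K\times\N^k$. Write $c\leq c'$ if
the two configurations have the same state and each counter of $c$ is at most the
corresponding counter of $c'$. Since there are no zero tests, $\cB$ is
\emph{monotone}: a sequence of transitions applicable to $c$ is applicable to every
$c'\geq c$, and leads to a configuration at least as large.

A quasi-order is a \emph{wqo} if every infinite sequence has an infinite
nondecreasing subsequence. Finite products of wqos are wqos, and $(C,\leq)$ is a
wqo by Dickson's lemma. By Higman's lemma \cite{Hig}, the finite downward closed
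subsets of $C$ form a wqo under inclusion.

For $c\in C$ and $v\in\Si^\star$, let $P(c,v)$ be the downward closure of the set
of configurations reached from $c$ by reading $v$. Define $P^F(c,v)$ in the same
way, using only the paths in which some transition enters $F$. Put
$X(u)=P((q_0,0,\dots,0),u)$. All these sets are finite. Let $C_n$ be the finite set
of configurations whose counters are at most $n$.

\begin{Deff}
An \emph{$n$-lasso} for a pair of finite words $(u,v)$ is a sequence
$c_0,\dots,c_m$ in $C_n$, together with an index $l<m$, such that
\[
c_0\in X(u),\qquad c_{i+1}\in P(c_i,v)\ \text{ for } i<m,\qquad
c_{l+1}\in P^F(c_l,v),\qquad c_m=c_l .
\]
\end{Deff}

The counters are bounded only between the words; inside $u$ and $v$ they are
unrestricted. The existence of an $n$-lasso for $(u,v)$ is a property of a finite
graph, and is decidable. An $n$-lasso is also an $(n+1)$-lasso.

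\begin{The}\label{compact}
Let $U\subseteq\Si^\star$ and $V\subseteq\Si^+$ satisfy $UV\subseteq U$ and
$VV\subseteq V$. The following are equivalent.
\begin{enumerate}
\item[(a)] $UV^\om\not\subseteq L(\cB)$.
\item[(b)] For every $n$, some pair $(u,v)\in U\times V$ has no $n$-lasso.
\item[(c)] There are $u\in U$ and $y_1,y_2,\ldots\in V$ such that
$uy_{j_1}y_{j_2}\cdots\notin L(\cB)$ whenever $j_1<j_2<\cdots$.
\end{enumerate}
\end{The}

\begin{proof}
Clearly (c) implies (a).

\medskip\noindent (a) $\Rightarrow$ (b). We use Ramsey's theorem in the manner of
B\"uchi \cite{Buc}. Suppose that every pair of $U\times V$ has an $n$-lasso, and
let $w=uv_1v_2\cdots$ with $u\in U$ and $v_i\in V$. Define the colour of a word $v$
as the family
\[ \big(P(c,v)\cap C_n,\ P^F(c,v)\cap C_n\big)_{c\in C_n}. \]
There are finitely many colours. Apply Ramsey's theorem to the colours of the
words $v_{i+1}\cdots v_j$, $i<j$. We get $w=u'v'_1v'_2\cdots$, where $u'\in U$ and
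the $v'_i\in V$ all have the same colour. Unroll an $n$-lasso for $(u',v'_1)$.
This gives an infinite sequence $c_0,c_1,\dots$ such that $c_0\in X(u')$,
$c_i\in P(c_{i-1},v'_i)$ for all $i\geq 1$, and $c_i\in P^F(c_{i-1},v'_i)$ for
infinitely many $i$. By monotonicity we can build, one factor at a time, an
accepting run on $w$ whose configuration after $u'v'_1\cdots v'_i$ is at least
$c_i$. Thus $UV^\om\subseteq L(\cB)$.

\medskip\noindent (b) $\Rightarrow$ (c). For each $n$ choose
$(u_n,v_n)\in U\times V$ without $n$-lasso. This property is preserved when we pass
to a subsequence and renumber it. Enumerate the countable set $C$, extract
subsequences successively by the wqo property, and take the diagonal. We may then
assume that
\begin{enumerate}
\item[(1)] $X(u_0)\subseteq X(u_1)\subseteq\cdots$;
\item[(2)] for each $c\in C$ there is $N(c)$ such that the sequences $P(c,v_n)$
and $P^F(c,v_n)$ are nondecreasing for $n\geq N(c)$.
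\end{enumerate}
Put $u=u_0$. Choose inductively $n_1<n_2<\cdots$ such that $n_j\geq N(c)$ for every
$c$ whose counters are at most $|uv_{n_1}\cdots v_{n_{j-1}}|$. Put $y_j=v_{n_j}$.

Let $m_1<m_2<\cdots$ be a subsequence of $(n_j)$, and suppose that there is an
accepting run on $uv_{m_1}v_{m_2}\cdots$. Let $c_i$ be its configuration after
$uv_{m_1}\cdots v_{m_i}$. A counter is at most the number of letters read, so
$m_{i+1}\geq N(c_i)$. By (2),
\[ c_{i+1}\in P(c_i,v_n)\qquad\text{for all } n\geq m_{i+1}. \]
The same holds with $P^F$ if the run enters $F$ while reading $v_{m_{i+1}}$. This
happens for infinitely many $i$, and by Dickson's lemma two such indices $l<p$
satisfy $c_l\leq c_p$.

Take $n\geq m_p$ so large that $c_0,\dots,c_p\in C_n$. By (1), $c_0\in X(u_n)$.
Since the sets $P$ and $P^F$ are downward closed, we may replace the last term
$c_p$ by $c_l$. Then $c_0,\dots,c_{p-1},c_l$, with the index $l$, is an $n$-lasso
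for $(u_n,v_n)$. This contradicts the choice of that pair.
\end{proof}

For regular $U$ and $V$, condition (b) can be checked for each fixed $n$. The
argument is the tree search used for finite words by Jan\v{c}ar, Esparza and
Moller \cite{JEM}.

\begin{Lem}\label{search}
Given $\cB$, $n$ and regular sets $U,V$, one can decide whether every pair of
$U\times V$ has an $n$-lasso.
\end{Lem}

\begin{proof}
Fix a complete deterministic finite automaton for $V$. Write $v\preceq v'$ if the
two words lead to the same state of it and, for all $c\in C_n$, we have
$P(c,v)\subseteq P(c,v')$ and $P^F(c,v)\subseteq P^F(c,v')$. This is a decidable
wqo. By monotonicity, for each letter $a$,
\[
P(c,va)=\bigcup_{e\in P(c,v)}P(e,a),\qquad
P^F(c,va)=\bigcup_{e\in P^F(c,v)}P(e,a)\ \cup\bigcup_{e\in P(c,v)}P^F(e,a).
\]
Hence $v\preceq v'$ implies $vy\preceq v'y$ for every word $y$. Also, if
$v\preceq v'$ then every $n$-lasso for $(u,v)$ is one for $(u,v')$.

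Call a word \emph{reduced} if it has no two prefixes $v_1,v_2$ with $|v_1|<|v_2|$
and $v_1\preceq v_2$. The reduced words form a finitely branching tree without
infinite branch. So this tree is finite, and it can be computed. Define reduced
words for $U$ in the same way, using an automaton for $U$ and the sets $X(u)$.

Suppose that some $(u,v)\in U\times V$ has no $n$-lasso, and take $|u|+|v|$
minimal. If $v=v_2y$ with $v_1,v_2$ as above, then $v_1y\in V$ and $(u,v_1y)$ has
no $n$-lasso, contrary to minimality. So $v$ is reduced, and similarly $u$ is
reduced. It is therefore enough to examine finitely many pairs.
\end{proof}

\begin{Cor}\label{upper}
For $\cB\in\BB$, the relation $L(\cA)\subseteq L(\cB)$ is $\Si^0_1$ when $\cA$
ranges over B\"uchi automata. It is $\Si^0_2$ when $\cA$ ranges over B\"uchi
pushdown automata, and in particular over $1$-counter automata.
\end{Cor}

\begin{proof}
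One can effectively write $L(\cA)$ as a finite union of sets $U_iV_i^\om$, with
$V_i\subseteq\Si^+$. The sets $U_i,V_i$ are regular in the first case \cite{Buc},
and context-free in the second \cite{CG}. Replace $U_i$ by $U_iV_i^\star$ and $V_i$
by $V_i^+$. By Theorem \ref{compact}, the inclusion holds iff there is $n$ such
that, for each $i$, every pair of $U_i\times V_i$ has an $n$-lasso. For fixed $n$
this condition is $\Pi^0_1$. In the regular case it is decidable by Lemma
\ref{search}.
\end{proof}

\subsection{Four recursively enumerable problems}

The undecidability of universality for $\BB_1$ is due to \cite{BGHH}. We include a
proof of the precise lower bound that we need. It uses the budget technique known
from the study of faulty counter machines \cite{May,DL}.

\begin{Pro}\label{halting}
From a $2$-counter machine $M$, started with empty counters, one can compute
$\cB_M\in\BB_1$ which is universal if $M$ halts, and whose language is not Borel
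otherwise.
\end{Pro}

\begin{proof}
Add to $M$ a third counter which is incremented at each step. Then either $M$
halts or the sum of its counters is unbounded. We define a graph $M'$ with counters
$1,2,3,b,f$. To \emph{move a token} from $j$ to $j'$ is to execute
$\dec_j\inc_{j'}$. To \emph{empty} $j$ into $j'$ is to do this any number of times
and then execute $\zero_j$.

The graph $M'$ repeats \emph{rounds}. A round begins with a special letter
$\natural$ and $\inc_b$. It continues with one or more trials. It ends by executing
$\zero_b$ and emptying $f$ into $b$. A \emph{trial} consists of two steps.
\begin{enumerate}
\item Simulate $M$ from its initial vertex. An edge $\zero_j$ is kept. An edge
$\dec_j$ becomes a move from $j$ to $b$. An edge $\inc_j$ becomes a choice between
a move from $b$ to $j$, and an edge $\zero_b$ which ends the simulation. The
halting vertex has no outgoing edge.
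\item Empty the counters $1,2,3$ into $b$, and move one token from $b$ to $f$.
\end{enumerate}
Let $R$ be the regular set of labels of paths of $M'$ with infinitely many
rounds. We claim that $R$ contains an admissible word iff $M$ does not halt.

If $M$ does not halt, run $M'$ without faulty decrements, ending a round when $b$
is empty after a trial. Each trial terminates, because the counters of $M$
eventually exhaust $b$, and it lowers $b$ by one. So there are infinitely many
rounds.

Suppose that $M$ halts, the sum of its counters never exceeding $s$, and that
$w\in R$ is admissible. We evaluate counters by $\bar\nu$. A move never lowers the
total number of tokens, and each round adds one. The counters $1,2,3$ are empty
at both ends of each trial, and $f$ is empty when a round begins. Hence round
$s+1$ starts its first trial with $b\geq s+1$, and ends its last trial with $b=0$.
So some trial starts with $b\geq s+1$ and ends with $b\leq s$. The change of $b$
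over a trial is the number of its faulty decrements minus one. This trial
therefore has no faulty decrement, and it follows the true computation of $M$. But
then $b\geq1$ throughout the simulation, which can never be left. This
contradiction proves the claim.

Thus $R^-\cup Z$ is a language of $\BB_1$ which is universal iff $M$ halts. Over
the product of its alphabet with $\Gamma$, let $\cB_M$ accept the pairs $(w,y)$
such that $w\in R^-\cup Z$ or $y\in L(\cS)$. If $M$ halts then $\cB_M$ is
universal. Otherwise some section of $L(\cB_M)$ is the non Borel set $L(\cS)$.
\end{proof}

\begin{The}\label{re}
For $\BB$, and for each class $\BB_k$ with $k\geq 1$, the universality,
cofiniteness, regularity and complementability problems are $\Si^0_1$-complete.
\end{The}

\begin{proof}
We begin with the upper bounds. Universality is $\Si^0_1$ by Corollary
\ref{upper}.

The language $L(\cB)$ is regular iff there is a B\"uchi automaton $\cA$ such that
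$L(\cA)\subseteq L(\cB)$ and $L(\cB)\cap L(\cA)^-=\emptyset$. The first condition
is $\Si^0_1$, and the second is decidable by (F1) and (F2).

It is complementable iff there is $\cB'$ in the class such that
$L(\cB)\cup L(\cB')$ is universal and $L(\cB)\cap L(\cB')=\emptyset$. Again the
first condition is $\Si^0_1$ and the second is decidable.

Suppose that $L(\cB)$ is cofinite and $w\notin L(\cB)$. Choose a prefix $p$ of $w$
such that $w$ is the only rejected word in $p\Si^\om$. Apply Theorem
\ref{compact}(c) with $U=p\Si^\star$ and $V=\Si^+$. Both $uy_1y_2\cdots$ and
$uy_2y_3\cdots$ must be equal to $w$, whence $w=uy_1^\om$. So $L(\cB)$ is cofinite
iff $E^-\subseteq L(\cB)$ for some finite set $E$ of ultimately periodic words.
Since $E^-$ is effectively regular, this condition is $\Si^0_1$.

The halting problem for $2$-counter machines is $\Si^0_1$-complete \cite{Min}. It
reduces to each of the four problems by Proposition \ref{halting} and Lemma
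\ref{nonborel}.
\end{proof}

\section{Problems which depend on the number of blind counters}

On finite traces, a faulty decrement can be detected without a zero test, provided
that each trace is preceded by the number of its decrements. A second automaton
is used to make this number correct. Let $a$ and $\$$ be new letters. For a finite
word $\rho$ with instructions for two counters, let $d(\rho)$ be the number of its
letters $\dec_1$ and $\dec_2$, and put $\widehat\rho=a^{d(\rho)}\rho\,\$$.

\begin{Lem}\label{blocks}
From a regular set $R$ of such words one can construct $\cT,\cE\in\BB_1$, with
$\cT$ deterministic and $L(\cE)\in\Si_1$, such that
\[
L(\cT)\setminus L(\cE)=\{\widehat\rho_1\widehat\rho_2\cdots\mid
\text{each $\rho_i$ is a legal word of $R$}\}.
\]
\end{Lem}

\begin{proof}
The automaton $\cT$ checks that the input is an infinite product of \emph{blocks}
$a^{N_i}\rho_i\$$ with $\rho_i\in R$. It adds $1$ on $a$, and subtracts $1$ on
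$\dec_1$ and $\dec_2$. So it accepts such a product iff
$\sum_{i\leq n}(N_i-d(\rho_i))\geq0$ for all $n$.

The only accepting state of $\cE$ is $\top$, so $L(\cE)\in\Si_1$. This automaton
waits with an empty counter, chooses a block $a^N\rho\,\$$, and tries one of two
tests, entering $\top$ on success.
\begin{enumerate}
\item[(i)] It guesses $j$ and a prefix $u$ of $\rho$. It acts on the counter like
$\cT$, except that within $u$ it subtracts on $\inc_j$ instead of $\dec_j$. At $\$$
it checks that the counter is positive. All additions precede all subtractions, so
the test succeeds iff $N>d(\rho)+\nu_j(u)$.
\item[(ii)] It runs the automaton for $Z$ inside $\rho$. This can succeed iff
$\rho$ is not admissible.
\end{enumerate}
Consider a word of $L(\cT)\setminus L(\cE)$. Test (i) with $u=\lambda$ gives
$N_i\leq d(\rho_i)$ for all $i$. The inequalities checked by $\cT$ then force
$N_i=d(\rho_i)$. Now the failure of (i) says that no $\rho_i$ has a faulty
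decrement, and the failure of (ii) says that each $\rho_i$ is admissible.
Conversely, a product of blocks $\widehat\rho_i$ with $\rho_i\in R$ legal is
accepted by $\cT$, and both tests fail on each block.
\end{proof}

\begin{The}\label{incl}
The inclusion and equivalence problems are $\Si^0_2$-complete for $\BB_1$. They
are $\Pi^1_2$-complete for $\BB$ and for each $\BB_k$ with $k\geq2$.
\end{The}

\begin{proof}
The upper bounds are Corollary \ref{upper} and (F3). Inclusion reduces to
equivalence, since $L\subseteq L'$ iff $L\cup L'=L'$. It remains to prove that
inclusion is hard.

Let $k\geq2$. By Proposition \ref{Vz}, $z\in J$ iff $D\subseteq L(\cV_z)$. Here $D$
is a fixed language of a deterministic automaton of $\BB_2$, and $\cV_z\in\BB_1$.

Let $k=1$, and let $W_z$ be the $z$-th recursively enumerable set. The set
$\{z\mid W_z\text{ is finite}\}$ is $\Si^0_2$-complete \cite{Rog}. Construct a
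$2$-counter machine which enumerates $W_z$ and visits a marked vertex once for
each element. Let $R$ be the set of labels of finite paths from the initial vertex
to the marked one. Then $R$ has infinitely many legal words iff $W_z$ is infinite.
Take $\cT,\cE$ from Lemma \ref{blocks}. Let $\cE'\in\BB_1$ choose two consecutive
blocks $a^N\rho\,\$$ and $a^{N'}\rho'\$$, add $|\rho|$, subtract $|\rho'|$, and enter
$\top$. The words of $L(\cT)$ outside $L(\cE)\cup L(\cE')$ correspond to the
infinite sequences of legal words of $R$ with strictly increasing lengths. Hence
$L(\cT)\subseteq L(\cE)\cup L(\cE')$ iff $W_z$ is finite.
\end{proof}

\begin{The}\label{det}
The determinizability and unambiguity problems are $\Pi^1_2$-complete for $\BB$
and for each $\BB_k$ with $k\geq3$. They are $\Si^0_1$-hard for $\BB_1$ and
$\BB_2$, and belong to $\Si^0_2$ for $\BB_1$.
\end{The}

\begin{proof}
Whether a given blind automaton is deterministic is clearly decidable. Whether it
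is unambiguous is decidable by (F2): test for emptiness the product automaton
which follows two accepting runs and checks that they differ. Both problems ask
whether some automaton with such a property is equivalent to the given one. So for
$\BB_1$ they are $\Si^0_2$ by Theorem \ref{incl}. The general upper bound is (F3),
and $\Si^0_1$-hardness follows from Proposition \ref{halting} and Lemma
\ref{nonborel}.

By (F1), $D\cap L(\cV_z)$ is effectively a language of $\BB_3$. If $z\in J$ it
equals $D$, which is accepted by a deterministic, hence unambiguous, automaton. If
$z\notin J$ it is not Borel, and Lemma \ref{nonborel} applies.
\end{proof}

We turn to topological and arithmetical properties. Finkel and Skrzypczak
\cite{FS} proved that they are highly undecidable with four blind counters. The
next proposition shows that, from the second level of the hierarchies on, two
counters are enough.

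\begin{Pro}\label{two}
From an index of a $\Si^1_1$-set $L\subseteq2^\om$ one can construct an automaton
of $\BB_2$ accepting $O\cup h(L)$. Here $O\in\Si_1$, and $h$ is a computable
injective map on $2^\om$ whose range is disjoint from $O$.
\end{Pro}

\begin{proof}
For $s\in\{0,1\}^\star$ let $\code{s}>|s|$ be the integer with binary expansion
$1s$. If $s\neq\lambda$, let $s'$ be $s$ without its last letter. Take $\gamma$ from
Lemma \ref{chain} and two new letters $A,B$. Construct a $2$-counter machine which
reads a word $s\neq\lambda$ followed by an end marker, writes
\[ A^{\code{s'}^2}\,\gamma(s)\,B^{\code{s}^2}, \]
and halts. Let $\rho(s)$ be its trace, and let $R$ be the set of labels of its
halting paths. The legal words of $R$ are the words $\rho(s)$. Put
\[ h(x)=\widehat{\rho(x[1])}\ \widehat{\rho(x[2])}\cdots . \]
This map is computable and injective.

Take $\cT,\cE$ from Lemma \ref{blocks}. Let $\cE''\in\BB_1$ enter $\top$ when it
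finds a block with fewer letters $A$ than the preceding block has letters $B$. Put
$O=L(\cE)\cup L(\cE'')$. Every $h(x)$ lies in $L(\cT)\setminus O$.

Let $\cS'$ behave like $\cS$, except that it subtracts $1$ on $A$, adds $1$ on $B$,
and starts with the counter value $1$. (Formally, it starts with $0$ and ignores
the first $A$.) On $h(x)$, the letters $A$ of each block cancel the letters $B$ of
the preceding block, or the initial value, before $\cS$ reads a further letter of
$\Gamma$. So $h(x)\in L(\cS')$ iff $x\in L$.

The language $O\cup(L(\cT)\cap L(\cS'))$ is accepted by an automaton of $\BB_2$.
It remains to show that each $w\in(L(\cT)\cap L(\cS'))\setminus O$ is in the range
of $h$. By Lemma \ref{blocks}, $w=\widehat{\rho(s_1)}\,\widehat{\rho(s_2)}\cdots$.
Put $s_0=\lambda$. As $w\notin L(\cE'')$, we have $\code{s'_{n+1}}\geq\code{s_n}$
for all $n$; for $n=0$ this is trivial. Suppose that $s'_m=s_{m-1}$ for
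$1\leq m\leq n$. Then $|s_n|=n$, and after $n$ blocks the counter of $\cS'$ is at
most
\[ \code{s_n}^2+n<(\code{s_n}+1)^2 . \]
Since an accepting run reads all the letters $A$ of the next block, we get
$\code{s'_{n+1}}\leq\code{s_n}$, and so $s'_{n+1}=s_n$. By induction the $s_n$ are
the prefixes of one word $x$, and $w=h(x)$.
\end{proof}

\begin{Cor}\label{topo}
Let $k\geq2$, $n\geq2$, and let $\alpha\geq2$ be a countable ordinal. For
$\cB\in\BB_k$, deciding whether $L(\cB)$ is in $\Si_n$, in $\Pi_n$, or in
$\Delta^1_1$ is $\Pi^1_2$-complete. Deciding whether it is in
${\bf\Si}^0_\alpha$, in ${\bf\Pi}^0_\alpha$, or Borel is $\Pi^1_2$-hard.
\end{Cor}

\begin{proof}
The upper bounds are (F3). Apply Proposition \ref{two} to $L_z$. If $z\in J$, the
language is $O\cup h(2^\om)$. A computable image of $2^\om$ is in $\Pi_1$, so this
language is in $\Si_2\cap\Pi_2$. If $z\notin J$, its preimage under $h$ is $L_z$,
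so it is not Borel.
\end{proof}

\section{Concluding remarks and further work}

One zero test is enough for all eight completeness results of \cite{Fin} on
$1$-counter automata. With one counter and no zero test, all eight problems are
arithmetical. For Petri nets with an arbitrary number of counters, four of the
problems are $\Si^0_1$-complete and the other four are $\Pi^1_2$-complete.

We have not found the exact degrees of determinizability and unambiguity for
$\BB_1$ and $\BB_2$. For $\BB_2$ the answer is known if the deterministic device
may be a B\"uchi Turing machine. These machines accept exactly the $\Pi_2$-sets
\cite{Sta}, so that variant is $\Pi^1_2$-complete by Corollary \ref{topo}.

The map $h$ of Proposition \ref{two} is a homeomorphism onto a closed set. Hence,
for $\alpha\geq2$, the language $O\cup h(L)$ is ${\bf\Si}^0_\alpha$-complete or
${\bf\Pi}^0_\alpha$-complete whenever $L$ is. We do not know which Borel ranks
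occur with one blind counter. Nor do we know the degree of the corresponding
decision problems, a question raised in \cite[Remark 8.11]{FS}.

\end{document}
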